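\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title[Universality of complements of caustics]{Complements of caustics of real function singularities have arbitrary homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homotopy types occur among the components of complements of caustics of isolated real function singularities. Namely, we \\
1) prove that {\em every} finite connected polyhedron is homotopy equivalent to such a component, already for the singularities $x^a+x^2y^b-y^N$ in two variables; \\
2) realize any finite list of these homotopy types by components of a single singularity, all consisting of functions with the same numbers of minima, saddlepoints and maxima; \\
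3) deduce that no algorithm decides whether such a component is simply connected.
\end{abstract}

\maketitle

\section{Introduction}

The caustic of a family of smooth functions is formed by the members of the family that have a degenerate critical point. In geometrical optics it is the envelope of a system of rays, and the components of its complement are the regions in which the rays through a point vary regularly. Near a given point, the shape of these regions is governed by the versal deformation of the corresponding function singularity. It is natural to ask what shapes are possible.

The known answers concern the beginning of the classification of singularities. V.D.~Sedykh \cite{Sed15}, \cite{Sed23} proved that for the classes $A_k$, $D_k$ and $E_6$ each component is homotopy equivalent to a point or a circle. V.A.~Vassiliev \cite{V} enumerated the components for $E_7$ and $E_8$, and discovered non-trivial two-dimensional homology for the parabolic classes $P_8^2$ and $J_{10}^3$. He then enumerated the components for all parabolic singularities \cite{VX}, \cite{VP}, \cite{VJ}. The situation for discriminants is parallel: the components of their complements are contractible for simple singularities \cite{Lo}, but not always for parabolic ones \cite{VD}. Vassiliev's enumerations depend on covering properties of the Lyashko--Looijenga map that are not available for more complicated singularities, see \cite{Vpr}, \S 1.

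We show that in general there is no restriction on the homotopy type of a component, apart from finiteness, even for functions of two variables.

In \S \ref{local} we prove a local lemma on singularities $A_k$ and $E_6$. In \S \ref{combs} we encode an arbitrary polyhedron by one equation on conformal invariants of slit domains. In \S \ref{rigid} we turn the solutions of this equation into a rigid family of polynomials, and in \S \ref{final} we identify the component adjacent to this family.

\subsection{Main definitions}
\label{maindef}

We use the standard facts on versal deformations from \cite{AVGZ}, and on semialgebraic sets from \cite{BCR}.

Let $f$ be a real polynomial with a critical point of finite Milnor number at the origin. Let $\{f_\lambda\}$ be a polynomial versal deformation of $f$, and $\Delta$ a closed cube centered at the origin and containing no other critical points of $f$. The {\em caustic} is the set of small $\lambda$ for which $f_\lambda$ has a non-Morse critical point in $\Delta$.

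Consider the complement of the caustic in the cube $\{\max |\lambda_i|<\delta\}$. By Hardt's triviality theorem, the inclusions between these sets are homotopy equivalences for all sufficiently small $\delta$. Their connected components are the {\em local components} of the complement of the caustic. The homotopy types of local components do not change if we use balls instead of cubes, choose another versal deformation, or add to $f$ a non-degenerate quadratic form in new variables.

As in \cite{V}, the {\em passport} of a Morse function of two variables is the triple of numbers of its minima, saddlepoints and maxima. It is constant on each local component.

\subsection{Universality theorem}

\begin{theorem}
\label{main}
For any finite simplicial complex $K$ there are even numbers $a$ and $b$ with the following property. For all sufficiently large even $N$, the complement of the caustic of the singularity
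\begin{equation}
\label{f}
f(x,y)=x^a+x^2y^b-y^N
\end{equation}
has a collection of local components, all with the same passport, whose union is homotopy equivalent to $K$.
\end{theorem}

Conversely, any semialgebraic set has the homotopy type of a finite complex. So we obtain a complete answer to the question above.

\begin{corollary}
Fix $k\geq 2$. A space is homotopy equivalent to a local component of the complement of the caustic of an isolated real singularity in $k$ variables if and only if it is homotopy equivalent to a finite connected simplicial complex.
\end{corollary}

In particular, every finitely presented group is the fundamental group of such a component. Likewise, every finite sequence of finitely generated abelian groups occurs as $H_1, H_2,\dots$ of such a component. The bound $k \geq 2$ is sharp, since all singularities in one variable are of type $A_\mu$ and have only contractible components.

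\begin{corollary}
\label{undec}
There is no algorithm which, given a singularity $(\ref{f})$ and a semialgebraic description of a local component of the complement of its caustic, decides whether this component is simply connected.
\end{corollary}

\subsection{Scheme of the proof}

To find the homotopy type of a component, we must control all of it. We therefore look for a component that is trapped near a small explicit family of functions.

After a quasihomogeneous rescaling, small perturbations of (\ref{f}) accumulate on the polynomials $x^a+x^2y^b+(\mbox{terms of lower weight})$. Among these we construct polynomials $P(x)+(x^2-\xi^2)Q(y)$ with very many real critical points of type $E_6$, and prescribe a morsification of each degenerate critical point. These morsifications are realized simultaneously in the whole versal deformation. On the terms of lower weight, however, they impose more conditions than there are coefficients. As a result, the corresponding components shrink to a compact family $V$ of our polynomials, and we prove that their union is homotopy equivalent to $V$. The family $V$ is described by inequalities between critical values of $Q$ and one more equation. This equation can be made close to an arbitrary quadratic one, which is enough to obtain $K$.

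The statement of Theorem \ref{main} is modeled on Mn\"ev's theorem on realization spaces of configurations \cite{Mn}, which is not used in the proof. The idea of producing many singular points from polynomials with few critical values is Chmutov's \cite{Ch}. We also use the Marchenko--Ostrovskii representation by conformal maps onto combs \cite{MO}, \cite{EY}, the Schiffer variation \cite{SS}, and a version of the theorem of Davis on polynomials with prescribed critical values \cite{Da}.

\section{Distinguished components for $A_k$ and $E_6$}
\label{local}

We use the monomial miniversal deformations without constant terms. For the singularities $E_6$ this deformation is
\begin{equation}
\label{e6}
x^3\pm y^4+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6xy^2 .
\end{equation}
For the sign $+$, the complement of its caustic has seven components, which have different passports. The one with passport $(2,2,0)$ is homotopy equivalent to a circle and the others are contractible, see \cite{Sed23} and \cite{V}, \S\S 2.5, 4.2. The case of the sign $-$ reduces to this one by $F(x,y)\mapsto -F(-x,y)$, which preserves $\lambda_6$.

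\begin{definition} \rm
For $A_3$ and $A_7$, the {\em distinguished component} consists of the morsifications with only real critical points. For $x^3+y^4$ (respectively, $x^3-y^4$) it is the component with passport $(3,3,0)$ (respectively, $(0,3,3)$).
\end{definition}

These components are contractible. Denote by $\lambda_*$ the coefficient of the monomial spanning the socle of the local algebra: this is $x^{k-1}$ for $A_k$ and $xy^2$ for $E_6$.

\begin{lemma}
\label{cone}
On the closure of a distinguished component $U$, all parameters other than $\lambda_*$ are $o(\lambda_*)$ as $\lambda\to0$. In the case of $E_6$ we have $\lambda_*\leq 0$ on this closure.
\end{lemma}

\noindent
{\it Proof.} The set $U$ is invariant under the quasihomogeneous dilations, and $\lambda_*$ has strictly the smallest weight among the parameters. So for the first statement it suffices to show that $\overline U\cap\{\lambda_*=0\}=\{0\}$. For $A_k$ this is clear: if $\lambda_*=0$, then the sum of squares of the roots of the derivative is zero, and all these roots are real.

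Let $F$ be a function (\ref{e6}), with the sign $+$ and $\lambda_6=0$, that lies in $\overline U$. All its six critical points, counted with multiplicities, are real. Suppose first that $\lambda_4\neq0$, or that $\lambda_4=0$ and $\lambda_2<0$. For $G\in U$ close to $F$, the part of the curve $\{G_x=0,\ x<0\}$ over a large fixed segment of the $y$-axis is connected. A local maximum of $G$ along this arc would be a maximum of $G$, so the arc contains at most one critical point. Hence $F$ has at most one critical point with $x<0$, counted with multiplicity. This excludes the case $\lambda_4=0$, $\lambda_2<0$, in which there are three.

If $\lambda_4\neq0$, substitute $y=-(3x^2+\lambda_2)/\lambda_4$ into $F_y=0$. The abscissas $x_1\leq\dots\leq x_6$ of the critical points are then the roots of a sextic whose only odd term is $\lambda_4x$. Thus $\sum x_i=\sum x_i^3=0$, so $(x_2+\dots+x_6)^3=x_2^3+\dots+x_6^3$. Since $x_2 \geq 0$, at least four of these roots vanish. This contradicts $\lambda_4\neq0$.

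Therefore $\lambda_4=\lambda_2=0$, and $F=x^3+q(y)$, where $q'$ has only real roots. If $q\neq y^4$, then $F$ has a critical point equivalent to $x^3-y^2$ or to $x^3+y^3$. The morsifications of these points with only real critical points have passports $(0,1,1)$ and $(1,2,1)$ respectively (\cite{V}, \S 2.3). Both contain a maximum, which is impossible. So $q=y^4$.

It follows also that $\lambda_6$ has constant sign on $U$. The function $x^3+y^4-xy^2$ has two minima and a point of type $D_4^-$. Hence it lies in $\overline U$, and the sign is negative. \hfill $\Box$

\section{Realization of polyhedra by combs}
\label{combs}

\subsection{Combs}

\begin{definition} \rm
A {\em comb} with $n$ colors is a finite set of {\em slits} $\nu=0,1,2,\dots$ with distinct {\em feet} $\alpha_\nu\in(0,\pi)$ and {\em colors} $j(\nu)\in\{1,\dots,n\}$. We require that $j(0)=1$ and that each color occurs at least twice among the slits $\nu\neq0$.
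\end{definition}

For $s=(s_1,\dots,s_n)$ with all $s_j>0$, let $\Pi(s)$ be the half-strip $\{0<\operatorname{Re}\theta<\pi,\ \operatorname{Im}\theta>0\}$ with the segments $[\alpha_\nu,\alpha_\nu+i\sqrt{s_{j(\nu)}}]$ removed. Let $z$ be the conformal map of $\Pi(s)$ onto the upper half-plane that takes $0,\pi,i\infty$ to $-1,1,\infty$. Denote by $z_\nu$ the image of the tip of the slit $\nu$, and put $\Phi(s)=z_0$.

\begin{lemma}
\label{quad}
Let $\varphi$ be a real polynomial of degree at most $2$ in $n$ variables, and ${\mathcal B}\subset(0,\infty)^n$ a compact box. There exist a comb and positive numbers $A$, $\omega$ such that $A\,\Phi(\omega s)$ is arbitrarily close to $\varphi(s)$ in $C^1({\mathcal B})$.
\end{lemma}

\noindent
{\it Proof.} First regard the squared heights $e_\nu$ of all slits as independent variables. The double of $\Pi$ is a sphere with coordinate $z$. It is obtained from the sphere with coordinate $-\cos\theta$ by removing small discs around the points $\theta=\alpha_\nu$ and gluing in discs with coordinates
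$$\zeta=\sqrt{(\theta-\alpha_\nu)^2+e_\nu}\ ;$$
the tip corresponds to $\zeta=0$. This gluing depends holomorphically on $\alpha_\nu$ and on small complex $e_\nu$. Therefore the normalized coordinate $z$, and in particular $\Phi$, is analytic in $(\alpha,e)$ near $e=0$. At $e=0$ we have $z_\nu=-\cos\alpha_\nu$; we call this number the {\em position} of the slit.

Let $z=Z_\nu(\zeta)$ in the $\nu$-th disc, and put $k_\nu=Z_\nu'(0)^2/(1-z_\nu^2)$. Then $k_\nu=1$ at $e=0$. The derivative $\partial z/\partial e_\nu$ at fixed $\theta$ is a vector field on the sphere that vanishes at $\pm1$ and $\infty$. It is holomorphic outside the $\nu$-th disc, and equals $\partial Z_\nu/\partial e_\nu+Z_\nu'(\zeta)/2\zeta$ inside it. Hence it is
$$v_\nu(z)=\frac{k_\nu(1-z^2)}{2(z-z_\nu)} .$$
For $\nu'\neq\nu$ we get $\partial z_{\nu'}/\partial e_\nu=v_\nu(z_{\nu'})$ and $\partial\log Z'_{\nu'}(0)/\partial e_\nu=v_\nu'(z_{\nu'})$. At $e=0$ and $z_0=0$ this gives, for distinct non-zero $\nu,\nu'$,
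\begin{equation}
\label{der}
\frac{\partial\Phi}{\partial e_\nu}=-\frac1{2z_\nu},\qquad
\frac{\partial^2\Phi}{\partial e_\nu\partial e_{\nu'}}=\frac{(z_\nu+z_{\nu'})(1-z_\nu z_{\nu'})}{4z_\nu z_{\nu'}(z_\nu-z_{\nu'})^2}.
\end{equation}
Each of the remaining derivatives of order at most two at $e=0$ depends only on $z_0$ and at most one other position.

Now we construct the comb. Put the slit $0$ at position $0$. For each non-zero quadratic term $ws_is_j$ of $\varphi$, choose a point $z\in(-1,1)$ with $zw>0$, all these points being distinct. Put slits of colors $i$ and $j$ at the positions
$$z \quad\mbox{and}\quad z+\sigma\sqrt{(1-z^2)/(2zw)},$$
where $\sigma>0$ is small. Then add two more slits of each color, at new positions, so that the linear part of $\Phi(s)$ vanishes in the limit $\sigma=0$. This is possible because any real number can be written as $-1/2z'-1/2z''$ with distinct $z',z''\in(-1,1)$ outside a given finite set.

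Consider the constant and linear Taylor coefficients of $\Phi(s)$ as functions of $z_0$ and of the position of one additional slit of each color. By (\ref{der}) their Jacobian matrix is triangular and non-degenerate, uniformly as $\sigma\to0$. So we can move the additional slits slightly to make these coefficients vanish for each small $\sigma$. By (\ref{der}) again, the quadratic part $\Phi_2$ of $\Phi$ satisfies $\sigma^2\Phi_2\to\varphi_2$, where $\varphi=\varphi_0+\varphi_1+\varphi_2$ is the decomposition by degrees.

Fix a small $\sigma$. Moving the same $n+1$ slits by $O(\omega)$, make the constant and linear parts of $\sigma^2\Phi$ equal to $\omega^2\varphi_0$ and $\omega\varphi_1$. Then $\sigma^2\omega^{-2}\Phi(\omega s)$ tends to $\varphi_0+\varphi_1+\sigma^2\Phi_2$ in $C^1({\mathcal B})$ as $\omega\to0$. \hfill $\Box$

\subsection{Combs with a channel}

Let $M$ be a large even number and $0<s_n<s_1$. We modify $\Pi(s)$ in three steps.
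\begin{enumerate}
\item Move the foot of each slit $\nu\neq0$ to a nearest point $k\pi/M$, where $k$ is odd if $j(\nu)<n$ and even if $j(\nu)=n$.
\item Choose an even $k_0$ with $k_0\pi/M$ nearest to $\alpha_0$. Replace the slit $0$ by three slits of colors $1,n,1$ with feet $(k_0-1)\pi/M$, $k_0\pi/M$, $(k_0+1)\pi/M$.
\item Attach the {\em channel} $\{(k_0-1)\pi/M<\operatorname{Re}\theta<k_0\pi/M,\ \operatorname{Im}\theta\leq0\}$.
\end{enumerate}
The result is a simply connected domain $\Omega_M(s)$. Its number of slits, which we denote by $\varkappa$, does not depend on $M$. Map it conformally onto the upper half-plane, again taking $0,\pi,i\infty$ to $-1,1,\infty$. Let $\Phi_M(s)\in(-1,1)$ be the image of the infinite end of the channel.

\begin{lemma}
\label{conv}
In the region $s_n<s_1$, the functions $\Phi_M$ are real analytic and converge to $\Phi$ together with their derivatives, uniformly on compact sets.
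\end{lemma}

\noindent
{\it Proof.} Fix $s$ and a point $\theta_*$ above all slits. The points $0,\pi,i\infty$ and the end of the channel divide the boundary of $\Omega_M$ into four arcs, and $\Phi_M$ is a continuous function of their harmonic measures at $\theta_*$. The same function gives $\Phi$ from the arcs of $\partial\Pi$, with the tip of the slit $0$ as the fourth point. Almost every Brownian path from $\theta_*$ first meets $\partial\Pi$ away from the tips and corners, and crosses it immediately. For large $M$ such a path leaves $\Omega_M$ through the corresponding arc. So the harmonic measures converge, and $\Phi_M\to\Phi$ pointwise.

Put $h_j=\sqrt{s_j}$ and fix $h^0$. Take disjoint small discs around the tips of the slits of $\Pi$ and around the point $\alpha_0+ih_n^0$, and give the last disc the color $n$. Let $\chi_j$ be a smooth real function supported in the discs of color $j$ and equal to $1$ near their centers. For real $h$ near $h^0$ and all large $M$, the map
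$$\theta\mapsto\theta+i\sum(h_j-h_j^0)\chi_j(\theta)$$
takes the domain $\Omega_M$ with heights $h^0$ onto the one with heights $h$. Its Beltrami coefficient is holomorphic in $h$ and bounded by $1/2$ on a complex neighborhood of $h^0$ independent of $M$.

Transfer this coefficient to the upper half-plane, call it $\mu_h$, and extend it to the lower half-plane as $\overline{\mu_{\bar h}(\bar z)}$. By \cite{AB}, the quasiconformal map $w_h$ with this coefficient that fixes $\pm1,\infty$ depends holomorphically on $h$. It is uniformly bounded on $[-1,1]$, by the compactness of normalized quasiconformal maps with bounded dilatation. For real $h$ it takes the value of $\Phi_M$ at $h^0$ to its value at $h$. Thus the $\Phi_M$ extend to uniformly bounded holomorphic functions near $h^0$, and Montel's theorem finishes the proof. \hfill $\Box$

\subsection{Realization of $K$}

Denote by $C$ the cone $\{s_1\leq s_2\leq\dots\leq s_{n-1}\}\subset\R^n$.

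\begin{proposition}
\label{gadget}
For any finite simplicial complex $K$ there are a comb and an open set $D\subset\{s\in(0,\infty)^n: s_n<s_1\}$ with the following property. For all large even $M$ the set
$$S=\{s\in D\cap C:\ \Phi_M(s)=0\}$$
is compact and homotopy equivalent to $K$. Moreover, $d\Phi_M\neq0$ on $S$, and each component of $S$ meets the interior of $C$.
\end{proposition}

\noindent
{\it Proof.} After a barycentric subdivision, any set of pairwise adjacent vertices of $K$ spans a simplex. Let the vertices be $1,\dots,v$. Put $n=v+3$ and $u_i=s_{i+1}-s_i$, so that $C=\{u_1,\dots,u_{v+1}\geq0\}$. Let
$$\psi=(s_n-1)^2+(s_1-2)^2+(u_1+\dots+u_v-1)^2+\sum u_iu_j ,$$
with the sum over pairs of distinct non-adjacent vertices.

On the set of all $(s_1,s_n,u_1,\dots,u_v)$ with $u_i\geq0$, the function $\psi$ is proper and non-negative, and its zero set is homeomorphic to $K$. Hence for small $\varepsilon>0$ the subset $\{\psi\leq\varepsilon\}$ is homotopy equivalent to $K$, and $\varepsilon$ is a regular value of $\psi$ on each face. Put $\varphi=u_{v+1}+\psi-\varepsilon$. The set $C\cap\{\varphi=0\}$ is homeomorphic to $\{\psi\leq\varepsilon\}$ and lies in the interior of ${\mathcal B}=[\frac32,4]^{n-1}\times[\frac23,\frac43]$. Also, $0$ is a regular value of $\varphi$ on each face of $C$.

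By the isotopy lemma, these properties of the zero set in $C\cap{\mathcal B}$ persist for all functions $C^1$-close to $\varphi$. It remains to apply Lemmas \ref{quad} and \ref{conv}, taking for $D$ the interior of $\omega{\mathcal B}$. \hfill $\Box$

\section{A rigid family of polynomials}
\label{rigid}

\subsection{The singularity and its deformation}

Fix a comb and an even $M$ as in Proposition \ref{gadget}, with $M$ not divisible by $3$. We take $M$ so large, and then choose an integer $\beta$, in such a way that
\begin{equation}
\label{num}
a:=M+2>6\varkappa+21,\qquad \beta>4n+3,\qquad b:=M\beta\equiv2n+4 \pmod 6 .
\end{equation}
Then $b=3r_0+8n+7$ for an odd $r_0>0$. Putting $r=r_0+2n+2$, we have
\begin{equation}
\label{r}
b=3r+2n+1,\qquad r\geq(a-3)\beta/3\geq6\beta .
\end{equation}
Give $x$ and $y$ the weights $\beta$ and $1$. Both $x^a$ and $x^2y^b$ have weight $d=a\beta$. We call a monomial {\em lower} if its weight is less than $d$. Let $N$ be any even number greater than $d+b$.

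Denote by ${\mathcal M}$ the set of monomials
$$x^iy^j\quad(1\leq i\leq a,\ 0\leq j<b,\ (i,j)\neq(2,b-1)),\qquad y^j\quad(1\leq j<N).$$
All of them have weight less than $N$. Let $\T$ be the affine space of polynomials
$$G=x^a+x^2y^b-\eta y^N+\sum_{m\in{\mathcal M}}c_m\,m .$$
Let $\T^-$ be its subspace on which $\eta=0$ and only lower monomials $m$ occur.

The subspace $\{\eta=1\}$, whose elements we write as $f_\lambda=f+\sum\lambda_m m$, is a versal deformation of (\ref{f}) up to constant terms. Indeed, in the local algebra of $f$ we have $xy^b\sim x^{a-1}$ and $x^2y^{b-1}\sim y^{N-1}$, where $\sim$ is equality up to a non-zero factor. Hence $y^N\sim x^a$ and $x^{a+1}\sim xy^N\sim x^{2a-3}y^{N-2b}$, which implies $x^{a+1}=0$. These relations reduce any non-constant monomial to a multiple of an element of ${\mathcal M}$. The origin is the only real critical point of $f$, so we can take $\Delta=[-1,1]^2$.

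The group of {\em rescalings} $G\mapsto\tau^{-d}G(\tau^\beta x,\tau y)$, $\tau>0$, acts on $\T$. Let $\Sigma$ be the space of orbits of the polynomials with at least one non-zero lower coefficient. We identify it with the hypersurface on which the lower coefficients belong to the unit sphere. The image $\Sigma^-$ of $\T^-$ in $\Sigma$ is compact.

\subsection{Two functions of one variable}

For $s\in D$ put
$$q_j=\cosh(M\sqrt{s_j})\quad(j<n),\qquad q_n=-\cosh(M\sqrt{s_n}).$$

Let $\theta(z)$ be the normalized conformal map of the upper half-plane onto $\Omega_M(s)$. The function $-\cos M\theta(z)$ is real on the real axis, so it extends to a rational function. It has a pole of order $M$ at infinity, with negative leading coefficient, and a simple pole at $\Phi_M(s)$. After an increasing affine change of variable it takes the form
$$\rho_s(x)=-\frac a2x^M+\sum_{i=-1}^{M-1}\gamma_ix^i,\qquad \gamma_{-1}\neq0 .$$
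Its properties can be read from the domain $\Omega_M(s)$.
\begin{itemize}
\item It has $M+1$ critical points, all real and simple. The tip of a slit of color $j$ gives the critical value $q_j$. The points $k\pi/M$, $0<k<M$, that are not feet of slits give {\em ordinary} critical points, which are maxima with value $1$ or minima with value $-1$. The two ends of the entrance to the channel give two more critical points, with values $1$ and $-1$.
\item All $M+1$ roots of each of the equations $\rho_s=\pm1$ are real, because $\Omega_M(s)$ contains no point $k\pi/M$.
\item The corners $0$ and $\pi$ give simple roots $\xi_-<0<\xi_+$ of the equation $\rho_s=-1$, and $\Phi_M=-(\xi_++\xi_-)/(\xi_+-\xi_-)$.
\end{itemize}
The variation of a critical value is the value of the variation $\dot\rho$ at the critical point. Since $x\dot\rho$ is a polynomial of degree at most $M$, these $M+1$ numbers determine $\dot\rho$. So the critical values are local coordinates on the space of such functions. The function $\rho_s$ is continuous in $s$ by the proof of Lemma \ref{conv}, and hence it is smooth in $s$.

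Call a critical point of a polynomial {\em flat} if it is a triple root of the derivative. Let $Q_s(y)$ be the monic polynomial of degree $b$, without the term $y^{b-1}$, whose critical points are all real and have, from left to right, the following values:
\begin{itemize}
\item first $r_0$ alternating values $-1,1,-1,\dots,1,-1$;
\item then $q_j,-1,q_j,-1$ for each $j=1,\dots,n-1$;
\item finally $1,q_n,1,q_n,1,-1$.
\end{itemize}
We require that the $r$ points with values $\pm1$ are flat, and that the two points $y_j',y_j''$ assigned the value $q_j$ are simple. This agrees with (\ref{r}). At least half of the flat points have the value $-1$. We denote by $B(y)$ the product of the factors $y-y_l$ over all flat points $y_l$.

This polynomial exists, is unique, and is smooth in $s$, cf.\ \cite{Da}. Indeed, consider a variation $\dot Q$ that preserves the multiplicities of the critical points, that is, $B^2$ divides $\dot Q'$. If it vanishes at all critical points, then it is divisible by $Q'$; since $\deg\dot Q\leq b-2$, it is zero. Thus the map sending the distances between consecutive critical points to the absolute differences of consecutive critical values is a local diffeomorphism of open orthants. It is homogeneous, extends continuously to the closed orthants, and takes non-zero boundary points to non-zero boundary points. So it is proper, and hence a diffeomorphism.

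\subsection{The polynomials $F_s$ and their critical points}

Suppose that $\Phi_M(s)=0$, so that $\xi_\pm=\pm\xi$. Define $F_s\in\T^-$, up to the constant term, by
$$F_s=P_s(x)+(x^2-\xi^2)Q_s(y),\qquad P_s'=-2x\rho_s .$$
Omitting the index $s$, we have
\begin{equation}
\label{grad}
F_x=2x\,(Q(y)-\rho(x)),\qquad F_y=(x^2-\xi^2)Q'(y).
\end{equation}
Let $L$ be the set of all rescalings of the $F_s$ with $s$ near $S$. It is a submanifold of $\T^-$, since $s$ and $\tau$ are recovered smoothly from the differences of critical values of the coefficient of $x^2$. Let $V\subset\Sigma^-$ be the set of orbits of the $F_s$ with $s\in S$. It is homeomorphic to $S$.

There are no critical points of $F$ on the line $x=0$, since $P'(0)\neq0$. The critical points with $x=\pm\xi$ and $Q'(y)\neq0$ are Morse saddlepoints. Any other real critical point is $p=(x_p,y_p)$, where $Q'(y_p)=0$ and $x_p$ is a root of $\rho(x)=Q(y_p)$. It is Morse if this root and the critical point $y_p$ are both simple. The remaining cases are listed in Table \ref{t1}, where $u=x-x_p$ and $t=y-y_p$.

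\begin{table}[h]
\caption{Degenerate real critical points of $F_s$}
\label{t1}
\begin{tabular}{|l|l|c|l|}
\hline
Critical point $y_p$ & Root $x_p$ & Type & Local algebra \\
\hline
flat & simple, $\neq\pm\xi$ & $A_3$ & $\R[u,t]/(u,t^3)$ \\
flat, with value $-1$ & $\pm\xi$ & $A_7$ & $\R[t]/(t^7)$ \\
flat & double & $E_6$ & $\R[u,t]/(u^2,t^3)$ \\
simple & double & $A_2$ & $\R[u,t]/(u^2,t)$ \\
\hline
\end{tabular}
\end{table}

The algebras follow from (\ref{grad}); in the case of $A_7$ we have $u=(Q+1)/\rho'(\pm\xi)$ in the local algebra. In the case of $E_6$, $F$ is the sum of a function of $x$ and $(x^2-\xi^2)(Q(y)-Q(y_p))$. So $F=\mbox{const}+\tilde u^3\pm\tilde t^4$, where $\tilde u/u$ and $\tilde t/t$ are invertible, and $\tilde u/u$ has the sign of $F_{xxx}(p)$.

\begin{lemma}
\label{multi}
The monomials of ${\mathcal M}$, together with $1$, span the algebra ${\mathcal A}=\R[x,y]/(F_x,F_y)$.
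\end{lemma}

\noindent
{\it Proof.} The relation $F_y=0$ expresses $x^2y^{b-1}$ through these monomials, so we may use it as well. The quotient ${\mathcal A}/Q'{\mathcal A}$ is spanned by the $x^iy^j$ with $i\leq a-2$, $j\leq b-2$. The ideal $Q'{\mathcal A}$ is annihilated by $x^2-\xi^2$, so by the relation $F_x=0$ it is spanned by the $y^jQ'$ and $xy^jQ'$ with $j<b$. The former have degree less than $N$. For the latter, write $y^jQ'=R_1Q+R_2$ with $\deg R_i<b$. Then $xy^jQ'=-\frac12P'R_1+xR_2$ in ${\mathcal A}$. \hfill $\Box$ \medskip

For each degenerate real critical point $p$ of $F_s$, the family $\T$ is induced near $p$ from the miniversal deformation of \S \ref{local} by a smooth map $\ell_p$ defined near $F_s$. The differential $d\ell_p$ takes a polynomial to its class in the local algebra modulo constants. By Lemma \ref{multi}, the map $\ell=(\ell_p)$ is a submersion, even after restriction to $\{\eta=0\}$.

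\subsection{Choice of morsifications}

For $s\in S$ we choose a component $U_p$ of the complement of the caustic of each degenerate point $p$. For the types $A_3$, $A_7$ and $E_6$ it is the distinguished component.

A point of type $A_2$ comes from a slit $\nu$ of $\Omega_M$ and one of the points $y_j',y_j''$, where $q_{j(\nu)}=q_j$. Here $\ell_p$ is a single function, and we must choose one of two half-lines. We orient $\ell_p$ so that $d\ell_p(g)$ is a positive multiple of $g_x(p)/x_p$. Assign signs $\epsilon_\nu=\pm1$ to the slits in such a way that both signs occur in each color. If $j(\nu)=j$, we take
\begin{equation}
\label{sides}
U_p=\{\epsilon_\nu\ell_p>0\}\ \mbox{ for } y_p=y_j',\qquad U_p=\{\epsilon_\nu\ell_p<0\}\ \mbox{ for } y_p=y_j'' .
\end{equation}
If $j(\nu)\neq j$, we call $p$ {\em accidental}. Such points occur exactly when $s\in\partial C$. A nearby polynomial of $L$ with $q_{j(\nu)}\neq q_j$ has two or no real critical points near $p$, depending on the sign of $q_{j(\nu)}-q_j$. We take the half-line that corresponds to the sign of this difference inside $C$.

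We obtain a germ of an open set $\ell^{-1}(\prod U_p)$ at each $F_s$, $s\in S$. These germs are invariant under rescalings close to the identity, and they agree with one another. Indeed, the non-accidental points persist along $L$ with the same choice of $U_p$, and the condition at an accidental point holds automatically near those $F_s$, $s\in S$, for which this point has disappeared. Hence there is a subset $W$ of a compact neighborhood ${\mathcal O}$ of $V$ in $\Sigma$ that is locally defined by these conditions.

\subsection{Rigidity}

\begin{proposition}
\label{lock}
If ${\mathcal O}$ is small enough, then $\overline W\cap\Sigma^-\subset V$.
\end{proposition}

We first prove an infinitesimal version. Call a vector $g$ tangent to $\T^-$ at $F=F_s$ {\em admissible} if, for each non-accidental $p$, the vector $d\ell_p(g)$ lies in the tangent cone of $\overline U_p$ at the origin.

\begin{lemma}
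\label{inf}
Every admissible vector is tangent to $L$.
\end{lemma}

\noindent
{\it Proof.} By Lemma \ref{cone}, at each point of type $A_3$, $A_7$ or $E_6$ the class of $g$ is the sum of a constant and an element of the socle. Explicitly:
\begin{itemize}
\item[$(A_3)$] \ $g_y(p)=0$;
\item[$(A_7)$] \ $g(\pm\xi,y)+g_x(\pm\xi,y)\,(Q(y)+1)/\rho'(\pm\xi)=\mbox{const}+O(t^6)$, and in particular $g_y(p)=0$;
\item[$(E_6)$] \ $g_x=g_y=g_{xy}=g_{yy}=0$ and $g_{xyy}F_{xxx}\leq0$ at $p$.
\end{itemize}
Subtracting a multiple of $F_x$ does not affect these conditions. So we temporarily replace $g$ by $g-k(y)F_x$, with $\deg k<\beta$, to remove the terms containing $x^{a-1}$. Now
$$g=\sum_{i\leq a-2}x^ig_i(y),\qquad \deg g_i<(a-i)\beta .$$
Below, $y_l$ is a flat critical point of $Q$. The number of ordinary critical points of $\rho$ with value $Q(y_l)$ is at least $m_0=a/2-2-\varkappa$.

\smallskip
{\em Step 1: $B$ divides $g_y$.} The polynomial $g_y(\cdot,y_l)$ has degree at most $a-2$. It vanishes at all $a-1$ roots of $\rho=Q(y_l)$, counted with multiplicities, so it is zero. Consequently, if $g_i$ is not constant, then $(a-i)\beta>r$, and by (\ref{r}) we have $i<2a/3+1$.

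\smallskip
{\em Step 2: $B^2$ divides $g_y$.} The polynomial $g_{yy}(\cdot,y_l)$ has degree less than $2a/3+1$ and vanishes at the ordinary critical points of $\rho$ with value $Q(y_l)$. At these points $F_{xxx}=-2x\rho''$ has constant sign on each side of $0$. By $(E_6)$, the derivative of our polynomial therefore has weakly constant sign at them on each side of $0$.

If a non-zero polynomial has $m$ real zeros at which its derivative is non-negative, then it has at least $2m-1$ zeros, with multiplicities, in their convex hull. Indeed, the multiple ones count at least twice, and the number of zeros between two simple ones is odd. So $g_{yy}(\cdot,y_l)$ would have at least $2m_0-2$ zeros. By (\ref{num}) this exceeds $2a/3+1$, so $g_{yy}(\cdot,y_l)=0$. Consequently, if $g_i$ is not constant, then $(a-i)\beta>2r$, and $i<a/3+2$.

\smallskip
{\em Step 3: for $i\geq1$, $g_i(y_l)$ depends only on $Q(y_l)$.} If $Q(y_l)=Q(y_{l'})$, then $g_x(\cdot,y_l)-g_x(\cdot,y_{l'})$ has degree less than $a/3+1$. By $(E_6)$ it has at least $m_0>a/3+1$ zeros, so it is zero.

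\smallskip
{\em Step 4: $g_i$ is constant for $i\geq3$.} Write $g_i'=B^2\tilde g_i$. Then
$$\deg\tilde g_i\leq b-\beta-2-2r=r_0+4n+1-\beta<r_0-2 .$$
By Step 3, the integrals of $B^2\tilde g_i$ over the $r_0-1$ intervals between the first $r_0$ critical points of $Q$ either all vanish or have alternating signs. In both cases a non-zero $\tilde g_i$ would change sign at least $r_0-2$ times.

\smallskip
{\em Step 5: the form of $g$.} By Steps 2 and 3, near any flat point with value $-1$ we have $g_x(\pm\xi,y)=b_\pm+O(t^3)$, where $b_\pm$ does not depend on the point. Consider the polynomials
$$g(\pm\xi,y)+b_\pm(Q(y)+1)/\rho'(\pm\xi).$$
Their derivatives are divisible by $B^2$, and by $(A_7)$ they have zeros of order at least $5$ at the flat points with value $-1$. This gives at least $7r/2$ zeros. Their degrees are less than $b+2\beta\leq3r+3\beta\leq7r/2$. So both polynomials are constant, and therefore $g_1$ and $g_0+\xi^2g_2$ are linear combinations of $1$ and $Q$.

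Now add $k(y)F_x=k(y)(P'+2xQ)$ back. In the original $g$, the coefficient of $x$ has degree less than $b$ in $y$. So $k$ is constant and the terms $xQ$ cancel. Thus the original $g$ can be written as
$$g=\dot P(x)+(x^2-\xi^2)\dot Q(y)-2\xi\dot\xi\,Q(y),$$
where $\dot\xi\in\R$, $\deg\dot P<a$, $\deg\dot Q\leq b-2$, and $B^2$ divides $\dot Q'$. Put $\dot\rho=-\dot P'/2x$, so that $g_x=2x(\dot Q-\dot\rho)$.

\smallskip
{\em Step 6: the critical values.} By $(E_6)$, the functions $\dot Q$ and $\dot\rho$ take one common value at all critical points of $Q$ and $\rho$ with critical value $1$. The same holds for $-1$.

Let $x_\nu$ be the critical point of $\rho$ given by a slit of color $j$. By (\ref{sides}),
$$\epsilon_\nu\dot Q(y_j')\geq\epsilon_\nu\dot\rho(x_\nu)\geq\epsilon_\nu\dot Q(y_j'').$$
Both signs $\epsilon_\nu$ occur, so $\dot Q(y_j')=\dot Q(y_j'')=\dot\rho(x_\nu)$ for all slits of this color.

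Finally, the coefficient of $t^4$ in $(A_7)$ gives, for $Q(y_l)=-1$,
\begin{equation}
\label{ends}
\dot\rho(\pm\xi)\pm\dot\xi\,\rho'(\pm\xi)=\dot Q(y_l).
\end{equation}

All these equalities are linear. They also hold for the velocity of rescaling, which is tangent to $L$ and multiplies all critical values by a common factor. Adding a constant to both $\dot Q$ and $\dot\rho$ changes $g$ only by a constant. So we can assume that the common values corresponding to $1$ and $-1$ are zero.

The variations $\dot\rho$ and $\dot Q$ are determined by their values at the critical points. Hence $(\dot\rho,\dot Q)$ is the derivative of $(\rho_s,Q_s)$ along some vector $\dot s$. By (\ref{ends}), the derivatives of $\xi_\pm$ along $\dot s$ are $\pm\dot\xi$. Thus $d\Phi_M(\dot s)=0$, and $g$ is the derivative of $F_s$ along $\dot s$. \hfill $\Box$ \medskip

\noindent
{\it Proof of Proposition \ref{lock}.} Let $G_k\in\T^-$ represent points of $\overline W$ and tend to $F_s$, $s\in S$. Suppose that $G_k\notin L$, and let $G_k'$ be the nearest point of $L$. After passing to a subsequence, the vectors $(G_k-G_k')/|G_k-G_k'|$ tend to a unit vector $g$ orthogonal to $L$. For each non-accidental $p$ we have $\ell_p(G_k')=0$ and $\ell_p(G_k)\in\overline U_p$. So $g$ is admissible, which contradicts Lemma \ref{inf}.

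Therefore, for large $k$, $G_k$ is a rescaling of some $F_{s'}$ with $s'$ near $s$. The conditions at the accidental points give $s'\in C$, that is, $s'\in S$. \hfill $\Box$

\section{Proof of the universality theorem}
\label{final}

\subsection{Rescaled neighborhoods of the singularity}

Each orbit in $\Sigma$ with $\eta>0$ contains exactly one polynomial $f_\lambda$. It is given by
$$\lambda_m=c_m\eta^{-k_m},\qquad k_m=\frac{\mbox{weight}(m)-d}{N-d}<1 .$$
The $f_\lambda$ not obtained in this way have no lower terms, and hence belong to the caustic. So the complement of the caustic in the cube $\{\max|\lambda_m|<\delta\}$ is identified with its complement in
$$Z_\delta=\{\eta>0,\ |c_m|<\delta\eta^{k_m}\mbox{ for all }m\in{\mathcal M}\}\subset\Sigma .$$
For $G$ in such an orbit, the square $\Delta$ becomes the rectangle
$$\Delta_G=\{|x|\leq\eta^{-\beta/(N-d)},\ |y|\leq\eta^{-1/(N-d)}\}.$$

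For lower monomials $k_m<0$, so their inequalities hold automatically near $\Sigma^-$. As $\delta\to0$, these inequalities force $\eta\to0$ on $Z_\delta$, and then the coefficients of all other monomials tend to $0$ as well. Thus $Z_\delta$ shrinks to $\Sigma^-$. By Proposition \ref{lock},
\begin{equation}
\label{shrink}
W\cap Z_\delta\ \mbox{ lies in any given neighborhood of $V$ for small $\delta$.}
\end{equation}

\subsection{Remote critical points}

The rectangles $\Delta_G$ are large, so $G$ may have critical points far from those of $F_s$. Let $G\in\T$ be close to some $F_s$, $s\in S$, and let $R$ be large. For $|x|\leq1$ and $|y|\geq R$ we have $G_{xx}\geq y^b$ and $G_x(0,y)=O(|y|^{b-1})$. So there the equation $G_x=0$ has a unique solution $x=\chi(y)=O(1/|y|)$. Put
$$H_G(y)=y\,G_y(\chi(y),y),\qquad |y|\geq R .$$

\begin{lemma}
\label{remote}
1. $H_{F_s}<0$ for all $|y|\geq R$.

2. If $G$ varies with velocity $\dot G$, then $\dot H_G=-N\dot\eta\,y^N+O(|\dot G|\,|y|^{N-1})$.

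3. Let $\delta$ be small and let $G$ represent a point of $Z_\delta$. Then the critical points of $G$ in $\Delta_G$ with $|y|\geq R$ are the points $(\chi(y),y)$ with $H_G(y)=0$, and all its other critical points in $\Delta_G$ are close to those of $F_s$.
\end{lemma}

\noindent
{\it Proof.} The first statement follows from $H_{F_s}=(\chi^2-\xi^2)\,yQ'(y)$. The second follows from $\dot H_G=y(\dot G_y-G_{xy}\dot G_x/G_{xx})$, since $G_{xy}$ and $\dot G_x/|\dot G|$ are $O(|y|^{b-1})$.

For the third, let $m\in{\mathcal M}$ be a monomial that is not lower. Then $|c_m\,m_{xx}|\leq a^2\delta\,(x^{a-2}+y^b)$ on $\Delta_G$. Indeed, this inequality is invariant under rescalings, and it holds on $\Delta$ for $\eta=1$ because $m_{xx}$ is zero or has weight at least $b$. The lower monomials contribute $o(x^{a-2}+y^b)$ to $G_{xx}$ at infinity. Since $a$ and $b$ are even, $G_{xx}\geq x^{a-2}+y^b$ on $\Delta_G$ outside a fixed compact set.

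So for $|y|\geq R$ the only zero of $G_x$ in $\Delta_G$ is $\chi(y)$, and for $|y|\leq R$ its zeros in $\Delta_G$ lie in a fixed compact set. On this compact set $G$ is close to $F_s$. \hfill $\Box$ \medskip

Denote by $Y_\delta$ the set of points of $W\cap Z_\delta$ that have no remote critical points, that is, for which
\begin{equation}
\label{far}
H_G(y)<0\quad\mbox{for}\quad R\leq|y|\leq\eta^{-1/(N-d)} .
\end{equation}
By (\ref{shrink}), for small $\delta$ this set stays away from the boundary of ${\mathcal O}$. The conditions defining it can therefore be violated only by crossing the caustic. So {\em $Y_\delta$ is a union of local components of the complement of the caustic of $f$}. In particular it is semialgebraic, and the inclusions $Y_{\delta'}\subset Y_\delta$ are homotopy equivalences for small $\delta'<\delta$.

\subsection{Local contractibility}

\begin{lemma}
\label{lc}
Fix a small $\delta$. Any neighborhood $O$ of a point of $V$ contains a neighborhood $O'$ of this point such that $Y_\delta\cap O'$ is non-empty and can be contracted to a point within $Y_\delta\cap O$.
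\end{lemma}

\noindent
{\it Proof.} We can work in $\T$ near $F_s$, since $\T$ is locally the product of $\Sigma$ and an orbit. The restriction of $\ell$ to $\{\eta=0\}$ is a submersion. So near $F_s$ there is a smooth vector field with $\dot\eta=1$ and $\dot\ell=0$.

In a small neighborhood of $F_s$, the forward flow of this field preserves $Y_\delta$. It preserves $W$ by construction. It preserves the inequalities $|c_m|<\delta\eta^{k_m}$ with $0<k_m<1$, because $\dot c_m$ is bounded while the derivative of $\eta^{k_m}$ tends to infinity as $\eta\to0$. The inequalities with $k_m\leq0$ hold automatically near $F_s$. Finally, by Lemma \ref{remote} there is $R_1$ such that $\dot H_G\leq-y^N$ for $|y|\geq R_1$, while $H_G<0$ for $R\leq|y|\leq R_1$ and all $G$ close to $F_s$. The range of $y$ in (\ref{far}) decreases along the flow, so (\ref{far}) is preserved too.

Let $F^t\in O$ be the image of $F_s$ after a small time $t>0$. By the same estimates, $F^t$ lies in $Z_\delta$, and $H_{F^t}\leq-ty^N$ for $|y|\geq R_1$. By the second statement of Lemma \ref{remote}, condition (\ref{far}) then holds on a whole neighborhood of $F^t$. So near $F^t$ the set $Y_\delta$ coincides with $\ell^{-1}(\prod U_p)$.

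Now $\ell(F^t)=0$, the map $\ell$ is a submersion, and the $U_p$ are contractible quasihomogeneous cones. Hence $F^t$ has a neighborhood $O''\subset O$ with $Y_\delta\cap O''$ contractible. Choose $O'$ so small that the flow carries it into $O''$ in time $t$ without leaving $O$. The set $Y_\delta\cap O'$ is non-empty, because $F^t\in\overline Y_\delta$ for all small $t>0$. \hfill $\Box$

\subsection{End of the proof of Theorem \ref{main}}

By Proposition \ref{lock} and Lemma \ref{lc}, $V=\overline Y_\delta\cap\Sigma^-$. In particular $V$ is semialgebraic. Take a fine triangulation of a neighborhood of $V$ in $\Sigma$ in which $V$ is a full subcomplex and the part of $Y_\delta$ in this neighborhood is a union of open simplices. Let ${\mathcal N}$ be the union of the open stars of the vertices of $V$. It is an arbitrarily small neighborhood of $V$, and $V$ is its deformation retract.

Any non-empty intersection of these stars is the open star $\operatorname{St}$ of a simplex of $V$. The homotheties centered at the barycenter of this simplex move $Y_\delta\cap\operatorname{St}$, within itself, into any neighborhood of the barycenter. So by Lemma \ref{lc} the set $Y_\delta\cap\operatorname{St}$ is contractible, as is $\operatorname{St}$. Thus the inclusion $Y_\delta\cap{\mathcal N}\subset{\mathcal N}$ is a homotopy equivalence over all intersections of the sets of a finite open cover. Hence it is a homotopy equivalence, see \cite{Ha}, \S 4.G.

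By (\ref{shrink}) there is $\delta'<\delta$ with $Y_{\delta'}\subset{\mathcal N}$. Let ${\mathcal N}'\subset{\mathcal N}$ be a neighborhood constructed in the same way for $Y_{\delta'}$, and consider the inclusions
$$Y_{\delta'}\cap{\mathcal N}'\ \subset\ Y_{\delta'}\ \subset\ Y_\delta\cap{\mathcal N}\ \subset\ Y_\delta .$$
The composition of the first two is a homotopy equivalence, because ${\mathcal N}'\subset{\mathcal N}$ is one. The composition of the last two is also a homotopy equivalence. Therefore all three inclusions are homotopy equivalences, and
$$Y_\delta\simeq{\mathcal N}\simeq V\cong S\simeq K .$$

It remains to compare the passports. By Proposition \ref{gadget}, each component of $Y_\delta$ is adjacent to some $F_s$ with $s$ in the interior of $C$. Its passport is the sum of the contributions of the Morse points of $F_s$ and of the components $U_p$. By (\ref{grad}), these are determined by the signs $\epsilon_\nu$ and the order relations between the critical values of $\rho_s$ and $Q_s$. These relations are the same for all $s$ in the interior of $C$. \hfill $\Box$

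\subsection*{Proof of Corollary \ref{undec}}

The local components for a given singularity (\ref{f}), and presentations of their fundamental groups, can be computed by the standard algorithms of semialgebraic geometry, see \cite{BPR}. Given a finite presentation of a group, enumerate all singularities (\ref{f}), their local components, and all finite sequences of Tietze transformations, until a component with this fundamental group is found. By Theorem \ref{main} this search terminates. An algorithm recognizing simply connected components would therefore recognize the presentations of the trivial group, contrary to the Adian--Rabin theorem \cite{Ra}. \hfill $\Box$

\subsection{A problem}

The morsifications constructed above have many non-real critical points. For $E_7$ and $E_8$, the components consisting of morsifications with only real critical points are homeomorphic to convex domains, see \cite{V}, Proposition 1. Our method does not show whether such components remain special in general.

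\begin{problem}
Does every finite connected polyhedron have the homotopy type of a local component that consists of morsifications with only real critical points?
\end{problem}

\end{document}
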